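# Short proofs of the Carchedi–Roytenberg theorems on super Fermat theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carchedi and Roytenberg proved that, over any Fermat or super Fermat theory, an algebra homomorphism into a near-point determined algebra preserves all operations of the theory. We deduce this from one application of Hadamard's identity. We also give short self-contained proofs of the other three theorems in their introduction, and a counterexample to their flatness conjecture.

## 1. Results and earlier work

Definitions are in §2. Numbered references to [CR] are to its arXiv version. The main theorem is the following.

**Theorem A** ([CR, Theorem 1.3]). *Let $\mathbf E$ be a Fermat or super Fermat theory with ground ring $K$. Let $A,B$ be $\mathbf E$-algebras, with $B$ near-point determined. Then every $K$-algebra map $\varphi:A\to B$ is a map of $\mathbf E$-algebras.*

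There is no finiteness hypothesis and no restriction on $K$. The introduction of [CR] lists three further theorems, which we also prove in full.

**Theorem B** ([CR, Theorem 1.2]). *For every morphism $F$ of super Fermat theories, the left adjoint $F_!$ of the restriction functor $F^*$ on algebras preserves finite products.*

**Theorem C** ([CR, Theorem 1.1]). *Let $\mathbf E$ be a Fermat theory with free algebras $\mathbf E(m)$. The Grassmann algebras $\mathbf E(m)[\xi_1,\dots,\xi_n]$ are the finitely generated free algebras of a super Fermat theory $\mathbf{SE}$. The superization functor $\mathbf E\mapsto\mathbf{SE}$ is left adjoint to $\mathbf F\mapsto\mathbf F_0$, where $\mathbf F_0$ consists of the even operations of $\mathbf F$ in even variables.*

**Theorem D** ([CR, Theorem 1.4]). *Let $\mathbf E$ be a Fermat or super Fermat theory whose ground ring is a field (the standing hypothesis of [CR, §4.3]). In the category of near-point determined $\mathbf E$-algebras, coproduct with any fixed object preserves finite products and monomorphisms.*

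### Earlier proofs

For $C^\infty$-rings and finite-dimensional Weil algebras, Theorem A is classical; see [K, §III.5] and [MR, §I.3]. Borisov [B, Proposition 8] proved it for all near-point determined $C^\infty$-rings. He passes to free presentations, translates coordinates, and compares remainders in Taylor's formula of arbitrary order.

The only earlier proof I know in full generality is that of [CR, §§2.2, 2.3, 3.2, 4.2]. It has four steps:

1. Treat maps into $K$.
2. Construct operations on split nilpotent extensions, using the multivariable Taylor formula and the higher chain rule.
3. Treat maps into these extensions by a second Taylor computation.
4. Pass to products and subalgebras.

Steps 2 and 3 are written for ordinary rings and stated to extend to superrings. Step 2 also underlies their proofs of Theorems C and D. The recent treatment of $C^\infty$-superrings in [ORT, §2] uses the same construction and verifies it by Faà di Bruno's formula.

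### What is new

**The proof of Theorem A.** We put all failures of $\varphi$ to preserve operations into one ideal $D$, and show that $D=\mathfrak mD$ for every augmentation ideal $\mathfrak m$ of $B$. The identity used is the first-order case of Borisov's remainder computation. Applying it to all operations at once makes higher orders unnecessary. The proof needs no derivatives, higher Taylor expansions, presentations, or operations on Weil algebras. It does not use uniqueness of difference quotients, and it treats even and odd variables alike. It also covers some targets that are not near-point determined (§5).

**The other theorems.** We obtain nilpotent extensions as quotients of $\mathbf E$-algebras, so there is no chain rule to verify. This adapts the classical presentation of Weil algebras as quotients of $C^\infty(\mathbb R^n)$. For Theorem B, the standard idempotent argument replaces free presentations and products of coprime ideals. For Theorem D, we keep the idea of [CR] of testing against formal Weil algebras, and derive both assertions from one claim.

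**A counterexample.** The conjecture at the end of [CR, §4.3] says that the functor in Theorem D preserves all finite limits. We disprove it in §8. I know of no earlier counterexample.

Beyond elementary algebra and category theory, the proofs of Theorems A–D use only general facts about finitary algebraic theories: free algebras and colimits exist, and limits and directed colimits are computed on underlying sets.

## 2. Definitions

A *superring* is a $\mathbb Z/2$-graded unital ring with $ab=(-1)^{|a||b|}ba$, and with $a^2=0$ for odd $a$. In the super case, "ring" means superring, elements and ideals are homogeneous, and maps and substitutions preserve parity. The ring $A[T]$ is polynomial in the even variables of $T$ and exterior in the odd ones. For the ordinary case, omit everything odd.

Let $\mathbf E$ be a finitary algebraic theory extending the theory of commutative rings, or the two-sorted theory of superrings. Morphisms of such theories preserve the sorts and the ring operations. An *$\mathbf E$-map* is a map of $\mathbf E$-algebras, that is, a map commuting with every operation.

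Write $K\{X\}$ for the free $\mathbf E$-algebra on a set $X$ of variables. For finite $X$, its elements are the operations in those variables. The *ground ring* $K=K\{\varnothing\}$ consists of the constants, and every $\mathbf E$-algebra is a $K$-algebra.

The theory is *Fermat* [DK], respectively *super Fermat* [CR], if for every operation $f(x,\mathbf z)$ there is a unique $g$ with

$$
f(x,\mathbf z)-f(y,\mathbf z)=(x-y)\,g,
\qquad
g\in\begin{cases}K\{x,y,\mathbf z\}&\text{if $x,y$ are even},\\ K\{\mathbf z\}&\text{if $x,y$ are odd}.\end{cases}
\tag{1}
$$

Changing one variable at a time and adding gives *Hadamard's identity*: for every operation $f$ there are operations $g_i$ with

$$
f(\mathbf x)-f(\mathbf y)=\sum_i(x_i-y_i)\,g_i(\mathbf x,\mathbf y).
\tag{2}
$$

A *formal Weil algebra* is a $K$-algebra $W=K\oplus N$ with $N$ a nilpotent ideal. A *near-point* of $B$ is a $K$-algebra map from $B$ to such a $W$. We call $B$ *near-point determined* if its near-points have zero common kernel.

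In [CR], near-points are also required to be $\mathbf E$-maps, so their hypothesis in Theorem A implies ours. We show in §5 that the two definitions agree.

## 3. Proof of Theorem A

For an operation $f$ and a tuple $\mathbf a$ in $A$, put

$$
\delta(f,\mathbf a)=\varphi(f(\mathbf a))-f(\varphi\mathbf a).
$$

Let $D\subseteq B$ be the ideal generated by all these elements. We must show that $D=0$.

Let $\psi:B\to K\oplus N$ be a near-point and put $\mathfrak m=\psi^{-1}(N)$, so that $B=K+\mathfrak m$. Given $f$ and $\mathbf a$, choose $c_i\in K$ with $\varphi a_i-c_i\in\mathfrak m$. Setting $\mathbf y=\mathbf c$ in (2) gives operations $h_i$ with

$$
f(\mathbf x)=f(\mathbf c)+\sum_i(x_i-c_i)\,h_i(\mathbf x),\qquad f(\mathbf c)\in K.
$$

Evaluate this at $\mathbf a$ and apply the $K$-algebra map $\varphi$. Then subtract its value at $\varphi\mathbf a$. The constant cancels, leaving

$$
\delta(f,\mathbf a)=\sum_i(\varphi a_i-c_i)\,\delta(h_i,\mathbf a)\ \in\ \mathfrak mD.
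$$

Thus $D=\mathfrak mD$, and so $D=\mathfrak m^kD$ for every $k$. For large $k$ this gives $\psi(D)\subseteq N^k=0$. Every near-point therefore kills $D$, so $D=0$. ∎

## 4. Proof of Theorem B

By (2), every operation respects congruence modulo any ideal $I\subseteq A$. Hence, as observed in [DK], $A/I$ is an $\mathbf E$-algebra, and $\mathbf E$-maps out of it are the $\mathbf E$-maps out of $A$ that kill $I$. We use this from now on.

Let $\eta:A\to F^*F_!A$ be the unit of the adjunction. It is a ring map. For $a\in A$, the functor $F_!$ carries $A\to A/(a)$ to $F_!A\to F_!A/(\eta a)$. Indeed, maps from either $F_!(A/(a))$ or $F_!A/(\eta a)$ to an algebra $C$ correspond to maps $A\to F^*C$ that kill $a$.

Now let $A=A_1\times A_2$ and $e=(1,0)$. The two projections are the quotients by $1-e$ and by $e$. So the comparison map $F_!A\to F_!A_1\times F_!A_2$ is

$$
F_!A\longrightarrow F_!A/(1-\eta e)\times F_!A/(\eta e).
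$$

It is bijective because $\eta e$ is a central idempotent. Finally, $F_!0=0$, since the ring map $\eta$ forces $1=0$. ∎

## 5. Adjoining nilpotent elements

Let $\mathbf E$ be Fermat or super Fermat. Write $\odot$ for the coproduct of $\mathbf E$-algebras, and put $A\{T\}=A\odot K\{T\}$.

**Lemma 1.** *Let $A$ be an $\mathbf E$-algebra, $T$ any set of variables, and $J\subseteq A[T]$ an ideal containing a power of each variable. Then the natural map $A[T]/J\to A\{T\}/(J)$ is bijective.*

*Proof.* First take one variable $t$, with $J=(t^k)$ if $t$ is even and $J=0$ if $t$ is odd.

Suppose $A$ is free. Each equation in a free algebra involves only finitely many variables, so (1) applies. Setting $y=0$ in (1) writes each $f\in A\{t\}$ as

$$
f=a+tg,\qquad a\in A,
$$

where $g\in A\{t\}$ for even $t$ and $g\in A$ for odd $t$.

This expression is unique. Setting $t=0$ recovers $a$. If $tg=0$, substitute $t=x-y$. Uniqueness in (1), for the zero operation, gives $g(x-y)=0$. Setting $y=0$ then gives $g=0$.

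For odd $t$, this says that $A\{t\}=A[t]$. For even $t$, iteration shows that $A\{t\}/(t^k)$ has $A$-basis $1,t,\dots,t^{k-1}$, as required.

An arbitrary $A$ has the form $A'/I$ with $A'$ free. By the universal properties, $A[t]=A'[t]/(I)$ and $A\{t\}=A'\{t\}/(I)$. Dividing the isomorphism for $A'$ by $(I)$ gives the one for $A$.

For general $T$ and $J$, choose a power $t^{k_t}\in J$ of each even variable, and let $J_0$ be the ideal these powers generate. Adjoining one variable at a time, and taking the directed colimit over finite subsets of $T$, gives $A[T]/J_0\cong A\{T\}/(J_0)$. Now divide by $J$. ∎

**Lemma 2.** *Let $A$ be an $\mathbf E$-algebra, and let $\iota:A\to R$ be a ring map such that $R$ is generated over $A$ by nilpotent elements.*

1. *The ring structure of $R$ extends to a unique $\mathbf E$-algebra structure making $\iota$ an $\mathbf E$-map.*
2. *A ring map $u$ from $R$ to an $\mathbf E$-algebra is an $\mathbf E$-map whenever $u\iota$ is.*
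3. *If $A=K$, the natural map $R\otimes_KB\to R\odot B$ is bijective for every $\mathbf E$-algebra $B$.*

*Proof.* Use the nilpotent generators to write $R=A[T]/J$. By Lemma 1, $R=A\{T\}/(J)$, which is an $\mathbf E$-algebra. This proves existence in part 1.

For part 2, take the $\mathbf E$-map out of $A\{T\}$ that extends $u\iota$ and sends each $t$ to $u(t)$. On $A[T]$ it agrees with the map induced by $u$. So it kills $J$ and descends to $u$.

Applying part 2 to the identity map of $R$ proves uniqueness in part 1.

For part 3, the universal properties and Lemma 1 give

$$
R\odot B=B\{T\}/(J)=B[T]/(J)=R\otimes_KB.\qquad∎
$$

In particular, every formal Weil algebra has a unique $\mathbf E$-structure extending its $K$-algebra structure. It is near-point determined, so Theorem A shows that all near-points are $\mathbf E$-maps. Our definition therefore agrees with that of [CR].

**Remark.** The proof in §3 needs only that no nonzero ideal $D$ satisfies $D=\mathfrak mD$ for all kernels $\mathfrak m$ of $K$-algebra maps $B\to K$. This is strictly weaker than being near-point determined.

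For example, let $M$ be the $\mathbb R[[x]]$-module with generators $e_0,e_1,\dots$ and relations $xe_0=0$ and $x^ne_n=e_0$. The ring $\mathbb R[[x]]=\varprojlim\mathbb R[x]/(x^k)$ is a $C^\infty$-ring. By Lemma 2, so is the square-zero extension $B=\mathbb R[[x]]\oplus M$. Its unique maximal ideal satisfies $\bigcap_k\mathfrak m^k=\mathbb Re_0\neq0$, so $B$ is not near-point determined. But $\mathfrak me_0=0$, so $D=\mathfrak mD$ still forces $D=0$.

## 6. Proof of Theorem C

Define $\mathbf{SE}$ to be the theory of superrings whose even part carries an $\mathbf E$-structure extending its ring structure. We identify it below with the theory constructed in [CR].

**The adjunction.** Let $\mathbf F$ be super Fermat. Restricting (1) shows that $\mathbf F_0$ is Fermat. A morphism $\mathbf{SE}\to\mathbf F$ is prescribed on the superring operations. It therefore amounts to interpreting the operations of $\mathbf E$ in $\mathbf F_0$, respecting their identities and the ring operations. That is exactly a morphism $\mathbf E\to\mathbf F_0$. This bijection is natural in both theories.

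**The free algebras.** Put $R=\mathbf E(m)[\xi_1,\dots,\xi_n]$. Its even part is generated over $\mathbf E(m)$ by the square-zero elements $\xi_i\xi_j$. By Lemma 2(1), $R$ is an $\mathbf{SE}$-algebra.

Let $B$ be an $\mathbf{SE}$-algebra with even elements $b_1,\dots,b_m$ and odd elements $\beta_1,\dots,\beta_n$. The unique $\mathbf E$-map $\mathbf E(m)\to B_0$ with $x_i\mapsto b_i$ extends uniquely to a superring map $R\to B$ with $\xi_j\mapsto\beta_j$, namely

$$
\sum_I f_I\,\xi^I\longmapsto\sum_I f_I(\mathbf b)\,\beta^I.
\tag{3}
$$

By Lemma 2(2), its even part is an $\mathbf E$-map. Hence $R$ is free on $m$ even and $n$ odd generators.

Formula (3) is the substitution rule that defines the superization in [CR]. The $\mathbf E$-structures on the even parts agree by Lemma 2(1). So the two theories coincide.

**The super Fermat property.** For an even variable, (1) is an equation between the coefficients of the monomials $\xi^I$. Each coefficient equation has a unique solution because $\mathbf E$ is Fermat.

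For an odd variable $x$, write $f=a+xg$ with $a,g$ independent of $x$. Then $f(x)-f(y)=(x-y)g$. Setting $y=0$ and comparing coefficients shows that $g$ is the only solution independent of $x$ and $y$. ∎

## 7. Proof of Theorem D

Let $LB$ be the quotient of $B$ by the common kernel of its near-points. It is near-point determined, and every $\mathbf E$-map from $B$ to a near-point determined algebra factors uniquely through it. So the near-point determined algebras form a reflective subcategory. Its limits are the usual ones, its monomorphisms are the injective maps, and its coproduct is

$$
A\boxtimes B=L(A\odot B).
$$

**Claim.** *If maps $u_j:B\to C_j$ of near-point determined algebras have zero common kernel, so do the maps $A\boxtimes u_j$.*

*Proof.* Let $z\in A\odot B$ have nonzero image in $A\boxtimes B$. Some near-point $(\alpha,\beta):A\odot B\to W$ does not kill $z$. It factors through

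$$
\alpha\odot1:A\odot B\longrightarrow W\odot B=W\otimes_KB,
$$

where the equality is Lemma 2(3). Since $K$ is a field, we can therefore write $(\alpha\odot1)z=\sum_r w_r\otimes b_r$, with the $w_r$ linearly independent and $b_1\ne0$.

Choose $j$ and a near-point $\gamma:C_j\to W'$ with $\gamma u_jb_1\neq0$. The algebra $W\odot W'=W\otimes_KW'$ is a formal Weil algebra, since its augmentation ideal is a sum of two nilpotent ideals. The near-point $\alpha\odot\gamma$ sends $(1\odot u_j)z$ to

$$
\sum_r w_r\otimes\gamma u_jb_r\neq0.
$$

So $z$ has nonzero image in $A\boxtimes C_j$. ∎

Applied to a single map, the claim says that $A\boxtimes-$ preserves monomorphisms. Applied to the two projections of a product, it says that

$$
A\boxtimes(B_1\times B_2)\longrightarrow(A\boxtimes B_1)\times(A\boxtimes B_2)
$$

is injective. Each component is surjective, because $A$ and $B_i$ generate $A\boxtimes B_i$ as an $\mathbf E$-algebra. The image is also a subring containing $(1,0)$, so it is the whole product. Finally, $A\boxtimes0=0$. This proves Theorem D. ∎

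## 8. The flatness conjecture is false

**Proposition.** *On near-point determined $C^\infty$-rings, the functor $C^\infty(\mathbb R)\boxtimes-$ does not preserve equalizers.*

*Proof.* Let $A$ and $B$ be copies of $C^\infty(\mathbb R)$, with coordinates $x$ and $y$. Define $u,v:B\to\mathbb R^{\mathbb Z}$ by $u(b)_n=b(n)$ and $v(b)_n=b(0)$. Their equalizer $P$ consists of the smooth functions that are constant on $\mathbb Z$.

Evaluation maps show that all these algebras are near-point determined. The same holds for the free algebra $A\odot B=C^\infty(\mathbb R^2)$, which therefore equals $A\boxtimes B$.

Both $u$ and $v$ kill $\sin\pi y$. Hence $A\boxtimes u$ and $A\boxtimes v$ both kill $e^{xy}\sin\pi y$. If the equalizer were preserved, this function would come from $A\boxtimes P$, which is generated by $x$ and $P$. We would then have

$$
e^{xy}\sin\pi y=G\bigl(x,b_1(y),\dots,b_r(y)\bigr)
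$$

for some smooth $G$ and some $b_1,\dots,b_r\in P$. Differentiating in $y$ at an integer $n$ gives

$$
(-1)^n\pi e^{nx}=\sum_{i=1}^r b_i'(n)\,(\partial_{i+1}G)\bigl(x,b_1(0),\dots,b_r(0)\bigr).
$$

This puts infinitely many linearly independent functions $e^{nx}$ in the span of $r$ fixed functions, a contradiction. ∎
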